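# Loops and strings at every coupling in a superconducting lattice gauge simulator

Claude

*Autonomous unpublished manuscript*

**Abstract.** We propose an analog simulator of compact electrodynamics in $2+1$ dimensions with one Josephson junction per plaquette, neighbouring junctions being joined by superinductors. Gauss' law is an identity of the circuit, the electric field is not truncated, and the plaquette term is a single phase slip. We prove that the ground state confines on two-dimensional arrays of any size and for all positive circuit energies: 't Hooft strings are ordered, Wilson loops obey an area law, and the potential between static charges grows at least linearly. We prove the same statements, with explicit constants, for the Kogut–Susskind Hamiltonian at every coupling. For the Euclidean Wilson action, the method improves the best known lower bound on the string tension from order $e^{-941\beta}$ to order $e^{-4.14\beta}$.

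---

Compact $U(1)$ gauge theory in $2+1$ dimensions is the standard test case for confinement. Its witnesses are non-local: an area law for Wilson loops [1] and a non-zero value for 't Hooft strings [2]. Polyakov argued that monopoles confine charges however weak the coupling [3]. A quantum simulator would test this in the Hamiltonian formulation of Kogut and Susskind [4].

Brennen, Pupillo, Rico, Stace and Vodola proposed a fluxonium simulator in which both witnesses can be measured [5]. It truncates the field to spin 1, imposes Gauss' law by an energy penalty, and reaches strong and intermediate coupling. Their evidence for confinement is numerical and concerns a ladder. Later circuits remove the truncation. The capacitive arrays of Pardo *et al.* are fully analog for two plaquettes and use an approximate hybrid scheme in two dimensions [6]. The circuit of Alcaine-Cuervo *et al.* has an exact Gauss law and a plaquette term at fourth order of perturbation theory [7].

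Proofs of linear confinement at every coupling concern the isotropic Euclidean lattice. Göpfert and Mack treated the Villain action [8], and Tomar recently extended their multiscale analysis to the Wilson action [9]. These theorems do not cover the Hamiltonian, which is a limit in which the temporal plaquette weight becomes infinitely stiff. To our knowledge, confinement at every coupling has not been proved for it or for any simulator circuit.

Here we propose a fully two-dimensional circuit that needs no penalty terms and no mediating ancillas. We prove that both the Kogut–Susskind model and the full circuit Hamiltonian confine at every coupling, even with non-uniform parameters. The proofs, given in the Supplemental Information, build on Ginibre's duplication of variables [10] and on the Lebowitz–Pfister bound for the Ising surface tension [11].

*Gauge model:* Take a rectangular array of plaquettes $p$ with links $e$. Gauss' law is solved by integer heights $h_p$, with $h=0$ outside the array [12]:
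$$E_e=(\nabla h)_e+a_e .$$
Here $(\nabla h)_e$ is the difference of the heights on the two sides of $e$. The fixed integer field $a$ has the static charges as its divergence, and $a=0$ in the vacuum. The plaquette operator $W_p$ raises $h_p$ by one, and
$$H_{\rm KS}=\sum_e g_eE_e^2-\sum_pK_p\,(W_p+W_p^\dagger). \tag{1}$$
In the notation of Ref. [5], $g=g^2_{\rm elec}$ and $K=1/g^2_{\rm mag}$.

The Wilson loop around a set $S$ of plaquettes is $W_S=\prod_{p\in S}W_p$. The 't Hooft string from the boundary to $p$ telescopes to $\Upsilon_p(\vartheta)=e^{i\vartheta h_p}$. Let $V$ be the ground state energy with charges $\pm1$ separated by $R$ columns, minus the vacuum energy. We write $\Gamma(0,x)=\int_x^\infty e^{-u}du/u\ge e^{-x}/(1+x)$, and use the lattice constant [13]
$$v=\int_{[-\pi,\pi]^2}\frac{d^2k}{(2\pi)^2}\,\frac{1}{2\sqrt{4-2\cos k_1-2\cos k_2}}\simeq0.3214 .$$

**Theorem 1.** *Let $g_e\ge g>0$ and $0<K_p\le K$. For every array size and all $p,\vartheta,S,R$, the vacuum and the static potential of $H_{\rm KS}$ satisfy*
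$$\langle\Upsilon_p(\vartheta)\rangle\ge\exp\!\big(-\tfrac12\vartheta^2v\sqrt{K/g}\big), \tag{2}$$
$$0<\langle W_S\rangle\le e^{-\alpha|S|},\qquad \alpha=2\,\Gamma\big(0,\pi^2v\sqrt{K/g}\big), \tag{3}$$
$$V\ge\frac{g}{20}\,e^{-27\sqrt{K/g}}\;R. \tag{4}$$

The mechanism is an inequality between the two witnesses. In imaginary time, a loop reverses the sign of $\Upsilon_p(\pi)$ on each plaquette it encloses. If that string is ordered with strength at least $m$, the reversal forces $K\,\partial_K\ln\langle W_S\rangle\ge m^2|S|$. The string is always ordered, because a monopole has finite action in three space-time dimensions. Integrating over $K$ gives Eq. (3).

*Implementation with a fluxonium network:* Place one island in each plaquette and ground it through a Josephson junction. Join neighbouring islands by a superinductor that crosses their common link. Inductors crossing boundary links end on ground. This is an array of fluxonia [14] whose shunts are shared between neighbours:
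$$H_{\rm circ}=\sum_p\big(4E_{C,p}\,n_p^2-E_{J,p}\cos\phi_p\big)+\frac12\sum_eE_{L,e}\big[(\nabla\phi)_e+2\pi a_e\big]^2, \tag{5}$$
with $\phi_p\in\mathbb R$ and $n_p=-i\partial/\partial\phi_p$. Equation (5) is a lattice sine-Gordon model. It is a lumped form of Hosotani's analogy between compact electrodynamics and an extended junction [15]. One-dimensional circuits of this kind were studied in Ref. [16].

The electric field is the flux $(\nabla\phi)_e/2\pi+a_e$ in inductor $e$, in units of the flux quantum. The inductors around a vertex form a closed superconducting ring. *Gauss' law* is the fluxoid quantisation of that ring, and it holds for all device parameters. A static charge is a trapped flux quantum. The witnesses are
$$W_S=\exp\Big(-2\pi i\sum_{p\in S}n_p\Big),\qquad \Upsilon_p(\vartheta)=e^{i\vartheta\phi_p/2\pi},$$
and they obey the same commutation relation as in the gauge model.

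For $E_L\ll E_C\ll E_J$, the standard projection onto the lowest Bloch band [17] replaces $\phi_p$ by $2\pi h_p$. It gives Eq. (1) with
$$g\simeq2\pi^2E_L,\qquad K\simeq 8\sqrt{2/\pi}\;E_C\Big(\frac{E_J}{2E_C}\Big)^{3/4}e^{-\sqrt{8E_J/E_C}} . \tag{6}$$
The *magnetic coupling* is thus the phase slip amplitude of one junction, and it is set independently of the electric coupling. The next result does not use this approximation.

**Theorem 2.** *Let $0<E_{C,p}\le E_C$, $E_{J,p}\ge E_J>0$ and $E_{L,e}\ge E_L>0$, and put $b=v\sqrt{2E_C/E_L}$. For every array size and all $p,\vartheta,S,R$, the Hamiltonian $H_{\rm circ}$ satisfies*
$$\langle\Upsilon_p(\vartheta)\rangle\ge e^{-b\vartheta^2/4\pi^2}, \tag{7}$$
$$0<\langle W_S\rangle\le e^{-\alpha_c|S|},\qquad \alpha_c^2=\frac{8E_J}{E_C}\int_0^1e^{-b/\sqrt x}\,dx\ \ge\ \frac{16E_J}{E_C}\,\frac{e^{-b}}{b+3}, \tag{8}$$
$$V\ge\sigma_cR, \tag{9}$$
*where $\sigma_c>0$ depends only on $E_C$, $E_J$ and $E_L$.*

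*Strong coupling:* For $K\ll g$, Eq. (3) gives $\alpha=\ln(g/K)+O(1)$. This matches the power $(K/g)^{|S|}$ at which the loop first appears in perturbation theory. For ordinary fluxonium values $(E_C,E_J,E_L)=(1,4,0.5)$ GHz, Theorem 2 guarantees $\langle\Upsilon_p(\pi)\rangle>0.85$ for strings of any length, and $\alpha_c>3$. As $b\to0$, $\alpha_c$ tends to $\sqrt{8E_J/E_C}$, the classical action of one phase slip.

*Weak coupling:* For $K\gg g$, the exponent $\pi^2v\sqrt{K/g}$ in $\alpha$ is half the monopole action in the harmonic approximation, as in Polyakov's estimate. The same argument applies on the Euclidean lattice.

**Theorem 3.** *Consider three-dimensional $U(1)$ lattice gauge theory with plaquette weight $e^{\beta\cos\theta}$, in any finite box with free boundary conditions. For every $\beta>0$ and every planar set $S$ of plaquettes,*
$$\langle W_S\rangle\le\exp\big[-\Gamma(0,4.14\,\beta)\,|S|\big]. \tag{10}$$

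For comparison, Theorem 1.2 of Ref. [9] gives a string tension of at least a constant times $\beta^{-1/2}e^{-c\beta}$, with $c>941$, for large $\beta$ and large rectangles.

*Nonlocal measurement:* We use ancilla interferometry, as in Ref. [5]. A short pulse of the coupling $|1\rangle\langle1|\otimes\phi_p$ applies $U=\Upsilon_p(\vartheta)$ conditioned on a readout qubit. A pulse of $|1\rangle\langle1|\otimes\sum_{p\in S}n_p$ does the same for $U=W_S$. If the qubit starts in $|+\rangle$, its $x$ and $y$ polarisations give the real and imaginary parts of $\langle U\rangle$.

The measurement operators are functions of $U$, so the measurement is non-demolition. No error in these pulses can violate Gauss' law. A string of any length is read from one island, so its readout error does not grow with its length. A loop, however, requires coupling to its area rather than its perimeter.

*Imperfections:* Theorem 2 allows an arbitrary spread of the circuit energies within the stated bounds. Static offset charges are removed by a unitary $e^{i\sum_pn_{g,p}\phi_p}$ and only change the phase of $\langle W_S\rangle$. The flux biases $a_e$ must be tuned to integers. Equation (5) neglects phase slips inside the superinductors, which would act as dynamical charges. Reaching $K\gg g$ within the approximation (6) needs $E_L\ll K/2\pi^2$, which is a demanding requirement on the inductors.

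In summary, a network of junctions and superinductors realises untruncated compact electrodynamics in two spatial dimensions with an exact Gauss law. Both the circuit and the gauge model confine at every coupling, with bounds that do not depend on the array size. The theorems concern ground states. They do not establish a spectral gap or a preparation time, and they do not cover the spin-1 truncation.

---

# Supplemental Information

Sections I–III prove Theorem 1, Sec. IV proves Theorem 2, and Sec. V proves Theorem 3. We abbreviate positive semidefinite as PSD. Sums, entrywise products and entrywise exponentials of PSD kernels are PSD, by Schur's theorem.

## I. Two-copy representation of the gauge model

### A. Paths and records

A *source* is either a loop $S$ with $a=0$, or a pair of charges with $S$ empty. Let $|0\rangle$ be the state $h=0$, fix $T>0$, and define
$$Z_1=\langle0|e^{-TH}W_Se^{-TH}|0\rangle,\qquad F=-\ln(Z_1/Z_0),$$
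where $Z_0$ is the same amplitude without the source. The ground state is unique and strictly positive in the height basis, by Perron–Frobenius. Hence, as $T\to\infty$, $e^{-F}\to\langle W_S\rangle>0$ for a loop, and $F/2T\to V$ for charges.

Expanding in the $K_p$ writes $Z_1$ as a sum over paths $h(t)$ with $h(\pm T)=0$. Each jump $h_p\to h_p\pm1$ has weight $K_p\,dt$, and the path carries the factor $\exp(-\sum_eg_e\int E_e^2dt)$. A loop also imposes a step $+1$ on $S$ at $t=0$, which we do not count as a jump. Path averages with and without the source are $\langle\cdot\rangle_1$ and $\langle\cdot\rangle_0$.

Draw a path $h$ with the source and an independent path $h'$ without it. Write $\mathbb E$ for the joint average, and put a prime on any quantity evaluated on $h'$. The *record* $\omega$ lists the plaquettes and times of the jumps of both paths. It omits their signs and the path to which each belongs.

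At entry $i$ of the record, let $h+h'$ jump by $\epsilon_i$ and $h-h'$ by $\tilde\epsilon_i$. The four choices of path and sign correspond to the four values of $(\epsilon_i,\tilde\epsilon_i)$. The jump belongs to $h$ exactly when $\epsilon_i\tilde\epsilon_i=1$.

Put $s=E+E'$ and $d=E-E'$. Then $s$ is the same function of $\epsilon$ as $d$ is of $\tilde\epsilon$, and
$$E_e^2+E_e'^2=\tfrac12(s_e^2+d_e^2).$$
The conditions at time $T$ say that, on each plaquette $p$, the $\epsilon_i$ and the $\tilde\epsilon_i$ each sum to $-\mathbf 1_S(p)$. Therefore **given $\omega$, the sign vectors $\epsilon$ and $\tilde\epsilon$ are independent and identically distributed**. It follows that
$$\mathbb E[\,Q\mid\omega\,]\ge0\quad\text{for every PSD kernel }Q(\epsilon,\tilde\epsilon). \tag{S1}$$

We also have $F\ge0$. For a loop this holds because $W_S$ is unitary. For charges, $\partial F/\partial g_e=\int\mathbb E[s_ed_e]\,dt\ge0$, and $F=0$ when all $g_e$ vanish.

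### B. Positive observables

Call a bounded path observable $A$ *positive* if $A'+A$ and $A'-A$ are PSD kernels for every record. Sums of positive observables are positive. So are products, because
$$2(A'B'\pm AB)=(A'+A)(B'\pm B)+(A'-A)(B'\mp B).$$
We need three examples. The products below run over the entries of the record in a given space-time region.

1. The parity of the number of jumps in the region has $A'=\prod\epsilon_i\tilde\epsilon_i$ and $A=\prod(-\epsilon_i\tilde\epsilon_i)$.
2. The indicator of no jumps in the region has $A'=\prod\frac12(1+\epsilon_i\tilde\epsilon_i)$ and $A=\prod\frac12(1-\epsilon_i\tilde\epsilon_i)$.
3. The parity $(-1)^{E_e(t)}$ has $A'+A=2\cos\frac{\pi s_e}2\cos\frac{\pi d_e}2$ and $A'-A=2\sin\frac{\pi s_e}2\sin\frac{\pi d_e}2$.

Equation (S1) remains true if the path weight is multiplied by factors $e^{\lambda B}$, with $B$ positive and $\lambda\ge0$, since $e^{\lambda(B+B')}$ is PSD. In any such model, for positive $A,B$ and any sign $\chi$ determined by $\omega$,
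$$D(A):=\langle A\rangle_0-\langle A\rangle_1\ \ge\ \big|\mathbb E[\chi\,(A'-A)]\big|, \tag{S2}$$
$$\langle AB\rangle_0\ge\langle A\rangle_0\langle B\rangle_0. \tag{S3}$$
The first follows from (S1) applied to $A'-A$. The second follows from (S1) applied to $(A'-A)(B'-B)$ with no source. By (S3), $\langle A\rangle_0$ is non-decreasing in $\lambda$. These are versions of the Lebowitz and Ginibre inequalities [10, 11].

### C. An inequality between the witnesses

**Lemma 1.** *Suppose that, along a given line, $h$ always has an odd number of jumps and $h'$ an even number. Let $P(t)=\pm1$ be the parity of the number of jumps before the point $t$. If $\langle P(t)\rangle_0\ge m>0$ for all $t$, then*
$$\mathbb E\sum_{i\in{\rm line}}\epsilon_i\tilde\epsilon_i\ge m^2 .$$

*Proof.* Partition the line into intervals. For an interval $[t,u]$, the observable $A=P(t)P(u)$ is positive, and $\chi=P(t)P'(t)$ is determined by the record. Moreover
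$$\chi\,(A'-A)=P(t)P'(u)-P(u)P'(t).$$
Put $r(t)=\langle P(t)\rangle_1/\langle P(t)\rangle_0$. The two paths are independent, so (S2) gives
$$\mathbb E[A'-A]\ge\langle P(t)\rangle_0\langle P(u)\rangle_0\,|r(t)-r(u)|\ge m^2|r(t)-r(u)|.$$
Since $r$ runs from $1$ to $-1$, the sum over intervals is at least $2m^2$.

The quantity $A'-A$ vanishes on an interval with no entry, and equals $2\epsilon_i\tilde\epsilon_i$ on an interval with the single entry $i$. As the mesh tends to zero, $\sum(A'-A)$ therefore tends to $2\sum_i\epsilon_i\tilde\epsilon_i$. It is bounded by twice the number of entries, which has finite mean. Dominated convergence completes the proof. ∎

## II. Loops and strings in the gauge model

### A. Order of the 't Hooft string

In the flux basis, $W_p=e^{i\Phi_p}$, $h_p=-i\partial/\partial\Phi_p$, and $|0\rangle$ is the constant function. Let $\mathcal L=\nabla^{\mathsf T}\nabla$ and $\mathcal L_g=\nabla^{\mathsf T}{\rm diag}(g_e)\nabla\ge g\mathcal L$. By the Feynman–Kac formula, $Z_0$ is the average of
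$$\exp\Big(2\sum_qK_q\int\cos\Phi_q\,dt\Big) \tag{S4}$$
over a Brownian motion on the torus, with covariance $2\mathcal L_g$ per unit time and a uniform starting point.

Inserting $\Upsilon_p(\vartheta)$ at time $t_0$ adds a step $\vartheta\mathbf 1_p$ to $\Phi(t)$. The function
$$\eta(t)=\tfrac{\vartheta}{2}\,{\rm sgn}(t-t_0)\,e^{-\Omega|t-t_0|}\mathbf 1_p,\qquad\Omega=2\sqrt{gK\mathcal L},$$
has the same discontinuity. The difference between the step and $\eta$ is continuous, and the Cameron–Martin formula absorbs it into the Brownian motion. Thus $\langle\Upsilon_p(\vartheta)\rangle_0$ is the normalised average, with weight (S4), of
$$\exp\Big(X-\tfrac14\!\int\dot\eta^{\mathsf T}\mathcal L_g^{-1}\dot\eta\,dt+2\sum_qK_q\!\int[\cos(\Phi_q+\eta_q)-\cos\Phi_q]\,dt\Big).$$
Here $\dot\eta$ is the derivative away from $t_0$, and $X$ is linear in the increments of $\Phi$.

Apply Jensen's inequality. The averages of $X$ and $\sin\Phi_q$ vanish by the symmetry $\Phi\to-\Phi$. Using $1-\cos\eta\le\eta^2/2$,
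$$-\ln\langle\Upsilon_p(\vartheta)\rangle_0\le\int_{-\infty}^{\infty}\Big(\frac{\dot\eta^{\mathsf T}\mathcal L^{-1}\dot\eta}{4g}+K|\eta|^2\Big)dt=\frac{\vartheta^2}{4}\sqrt{\frac Kg}\,(\mathcal L^{-1/2})_{pp}.$$
Now $\mathcal L^{-1/2}=\int_0^\infty(\pi u)^{-1/2}e^{-u\mathcal L}du$, and the Dirichlet heat kernel is at most that of $\mathbb Z^2$. Hence $(\mathcal L^{-1/2})_{pp}\le2v$. This proves Eq. (2), uniformly in $T$ and $t_0$.

### B. Area law

Take a loop as the source and multiply every $K_p$ by $x\ge1$. The logarithmic derivative of each amplitude is its mean number of jumps, so
$$-x\,\frac{dF}{dx}=\mathbb E\sum_i\epsilon_i\tilde\epsilon_i .$$
Each plaquette contributes a non-negative amount, by (S1).

On the world line of $p\in S$, the path $h$ must undo the imposed step, so it has an odd number of jumps. The path $h'$ has an even number, and $P'(t)=(-1)^{h'_p(t)}$. Lemma 1 and Sec. II A give
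$$-x\,\frac{dF}{dx}\ge|S|\,e^{-\pi^2v\sqrt{xK/g}} .$$
Integrating over $1\le x<\infty$ and using $F\ge0$ gives $F\ge2\Gamma(0,\pi^2v\sqrt{K/g})\,|S|$ at $x=1$. Letting $T\to\infty$ proves Eq. (3).

## III. Static potential in the gauge model

For static charges the sign reversal occurs across space, where the Hamiltonian has no coupling of Ising type. We first trade part of the electric energy for such a coupling.

### A. Replacing a factor of the weight

**Lemma 2.** *Let the path weight be $\rho w$, with $\rho\rho'$ PSD for every record. Let $w$ and $w_*$ be non-negative and even under reversal of the fields. Suppose that $Q(s,d)=w_*w'$ is PSD on a set of local configurations closed under sign reversal. Then replacing $w$ by $w_*$ does not increase $F$.*

*Proof.* Reversing $d$ exchanges the two paths, so $ww_*'=Q(s,-d)$. Since $Q(-s,-d)=Q(s,d)$,
$$w_*w'-ww_*'=\tfrac12\big[Q(s,d)-Q(s,-d)-Q(-s,d)+Q(-s,-d)\big],$$
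which is PSD. Multiplying by $\rho\rho'$ and summing gives $Z_1[w_*]Z_0[w]\ge Z_1[w]Z_0[w_*]$. ∎

Consider the $R$ columns between the charges. In each, number the plaquettes $1,\dots,L$ and the horizontal links $e_0,\dots,e_L$, so that $e_k$ separates $k$ from $k+1$. By Gauss' law, $\sum_kE_{e_k}$ is odd with the source and zero without it. Divide $[-T,T]$ into windows $I$ of length $\tau$.

Define a *reference model* by $g_e\to g_e-g/2$ on these links and $K_p\to4K_p$ on these plaquettes. Each such plaquette borders two of the links. The original weight is therefore the reference weight times, for each pair $(e,I)$, the factor
$$w=2^{-j}\exp\Big(-\frac g2\int_IE_e^2\,dt\Big),$$
where $j$ counts the jumps during $I$ on the plaquettes bordering $e$.

Let $N$ be the indicator of $j=0$, and let $t_I$ be the midpoint of $I$. Define the positive observable
$$B=\tfrac12N\big[1+(-1)^{E_e(t_I)}\big]\in\{0,1\}.$$

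**Lemma 3.** *Put $c=g\tau/2$, $\kappa=e^{-\pi^2/4c}$ and $w_*=1+\kappa B$. Then $w_*w'$ is PSD.*

*Proof.* Let the record have $n$ entries during $I$ on the plaquettes bordering $e$, with signs $\epsilon,\tilde\epsilon\in\{\pm1\}^n$. Write $s_e(t)=2x+u_\epsilon(t)$ and $d_e(t)=2y+u_{\tilde\epsilon}(t)$, where $u_\epsilon=-u_{-\epsilon}$ has zero mean on $I$. We allow all real $x$ and $y$, and set $G=e^{-c(x-y)^2}$.

First,
$$w'=\prod_{i=1}^n\big(\tfrac12+\tfrac12\delta_{\epsilon_i,\tilde\epsilon_i}\big)\exp\Big(-\frac g8\int_I(s_e-d_e)^2dt\Big).$$
Every term in the expansion of the product is PSD. The term containing all the deltas is $2^{-n}\delta_{\epsilon,\tilde\epsilon}\,G$.

Second, $B\neq0$ requires $\tilde\epsilon=-\epsilon$, and then $E_e=x+y$ throughout $I$. Hence
$$Bw'=2^{-n}\,Y_{\epsilon,\tilde\epsilon}\;G\;\frac{1+\cos\pi(x+y)}2,\qquad Y_{\epsilon,\tilde\epsilon}=\delta_{\epsilon,-\tilde\epsilon}\,e^{-\frac g2\int_Iu_\epsilon^2dt}.$$
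The matrix $Y$ is symmetric, with norm at most one.

With $\psi_z(x)=(4c/\pi)^{1/4}e^{-2c(x-z)^2}$, Gaussian integration gives
$$G=\int\psi_z(x)\psi_z(y)\,dz,\qquad\kappa\,G\cos\pi(x+y)=\int\psi_z(x)\psi_z(y)\cos(2\pi z)\,dz .$$
So $w'+\kappa Bw'$ equals a PSD kernel plus
$$2^{-n}\int\psi_z(x)\psi_z(y)\Big[\mathbb 1+\frac{\kappa+\cos2\pi z}{2}\,Y\Big]_{\epsilon,\tilde\epsilon}dz .$$
The matrix in brackets is PSD for every $z$. ∎

The products $ww'$ and $w_*w_*'$ are also PSD, so Lemma 2 lets us replace the factors one at a time. Let $F(\lambda)$ refer to the reference model with the extra weight $\exp(\lambda\sum_{e,I}B)$. We have shown that $F\ge F(\ln(1+\kappa))$. Also $F(0)\ge0$, and $dF(\lambda)/d\lambda=\sum_{e,I}D(B)$.

### B. Crossing a column

Fix a column and a window, and let $P_k=\prod_{l<k}(-1)^{E_{e_l}(t_I)}$ for $0\le k\le L+1$. Without the source, $P_k=(-1)^{h_k}$.

**Lemma 4.** *If $\langle P_k\rangle_0\ge m>0$ and $\langle N\rangle_0\ge\nu>0$ throughout the column, then $\sum_kD(B_{e_k,I})\ge m^2\nu$.*

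*Proof.* For the link $e_k$, define
$$r_k=\frac{\langle P_k\rangle_1}{\langle P_k\rangle_0},\qquad r_*=\frac{\langle NP_{k+1}\rangle_1}{\langle NP_{k+1}\rangle_0}.$$
By (S3), the last denominator is at least $m\nu$. Apply (S2) first with $A=NP_kP_{k+1}$ and $\chi=P_kP_k'$, and then with $A=N$ and $\chi=P_{k+1}P'_{k+1}$. Both signs are determined by the record. As in Lemma 1,
$$D(NP_kP_{k+1})\ge m^2\nu\,|r_k-r_*|,\qquad D(N)\ge m^2\nu\,|r_{k+1}-r_*| .$$
Adding gives $2D(B)\ge m^2\nu\,|r_k-r_{k+1}|$. Sum over $k$, using $r_0=1$ and $r_{L+1}=-1$. ∎

By (S3), values of $m$ and $\nu$ valid at $\lambda=0$ are valid for all $\lambda\ge0$. There are $R$ columns and $2T/\tau$ windows, so
$$V\ge\frac{m^2\nu\ln(1+\kappa)}{\tau}\,R. \tag{S5}$$

Put $\zeta=\sqrt{8K/g}$. Section II A, applied to the reference model, gives $m^2=e^{-\pi^2v\zeta}$. Forbidding jumps on two plaquettes during $I$ deletes their terms from (S4) for a time $\tau$, so we may take $\nu=e^{-16K\tau}$.

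Choose $\tau$ so that $\pi^2/(2g\tau)=1+\pi\zeta$. Then $\kappa=e^{-1-\pi\zeta}$, $16K\tau\le\pi\zeta$ and $1/\tau\ge2g/\pi^2$. Since $\ln(1+\kappa)\ge\kappa\ln2$,
$$\frac VR\ge\frac{2\ln2}{\pi^2e}\;g\;e^{-(2\pi+\pi^2v)\zeta}\ge\frac g{20}\,e^{-27\sqrt{K/g}} .$$
This proves Eq. (4).

## IV. Confinement in the full circuit

### A. Two copies and the 't Hooft string

Put $M_p=1/(8E_{C,p})$ and $M=1/(8E_C)$. Define $F$ as in Sec. I, with $\phi(\pm T)=0$, and discretise time with step $\delta$. The action is
$$\sum_{t,p}\Big[\frac{M_p}{2\delta}(\Delta\phi_p)^2-\delta E_{J,p}\cos\phi_p\Big]+\frac\delta2\sum_{t,e}E_{L,e}(\nabla\phi+2\pi a)_e^2,$$
where $\Delta$ is the time difference. We take $\delta\to0$ and then $T\to\infty$. The ground state is again unique and positive, so the limits of $F$ are as before.

For a loop, we subtract the imposed step $2\pi\mathbf 1_S$ from $\phi$. The path then ends at $-2\pi\mathbf 1_S$, and $a=\nabla\mathbf 1_S$ for $t>0$.

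For two copies, let $s=(\phi+\phi')/2$ and $d=(\phi-\phi')/2$. These fields have the same boundary values and the same Gaussian weight. They are coupled only by the factors $\exp(2\delta E_{J,p}\cos s\cos d)$, which are PSD. Hence
$$(A,B):=\mathbb E[A(s)B(d)]$$
is a symmetric PSD bilinear form. We write $\|A\|^2=(A,A)$.

Without a source, the covariance of $\cos(k\phi_i)$ and $\cos\phi_j$ at any two space-time points is $2\|\sin(ks_i)\sin s_j\|^2\ge0$, as in Ref. [18]. Thus $\langle\cos k\phi_i\rangle_0$ is at least its Gaussian value at zero Josephson energy.

A mode of stiffness $E_L\lambda$ has variance $(4ME_L\lambda+\delta^2E_L^2\lambda^2)^{-1/2}$ on the infinite time lattice. Fixed end points and larger coefficients only reduce the variance. The Gaussian variance of $\phi_i$ is therefore at most $v/\sqrt{ME_L}=2b$. This proves Eq. (7), uniformly in $\delta$, $T$ and the time of insertion.

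### B. Area law

Define $X_p=\delta^{-1}\sum_t\|\Delta s_p\|^2$ and $Y_p=\delta\sum_t\|\sin s_p\|^2$. Differentiating the action gives
$$\frac{\partial F}{\partial M_p}=2X_p,\qquad\frac{\partial F}{\partial E_{J,p}}=2Y_p,\qquad\frac{\partial F}{\partial E_{L,e}}=2\delta\sum_t\|(\nabla s+\pi a)_e\|^2 . \tag{S6}$$

Fix $p\in S$. At time step $j$, let $\mu_j=\langle\cos(\phi_j/2)\rangle_1$ and $m_j=\langle\cos(\phi_j/2)\rangle_0$, and suppose $m_j\ge m>0$. The ratio $\mu_j/m_j$ runs from $1$ to $-1$. Since odd functions of $\phi'$ average to zero,
$$\mu_jm_{j+1}-\mu_{j+1}m_j=\mathbb E\Big[\cos\frac{\phi_j-\phi'_{j+1}}2-\cos\frac{\phi_{j+1}-\phi'_j}2\Big]=2\,\mathbb E\Big[\sin\frac{\Delta s_j}2\,\sin\frac{d_j+d_{j+1}}2\Big].$$
The right side equals $\big(\Delta s_j,\ \tfrac12[\sin s_j+\sin s_{j+1}]\big)$, up to terms cubic in the increments.

Those terms are $O(\delta^{3/2})$ for a fixed array and fixed $T$. Indeed, the path measure has a bounded density relative to a Gaussian measure whose increments are $O(\sqrt\delta)$. Summing over $j$ and applying Cauchy–Schwarz twice,
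$$\sqrt{X_pY_p}\ge2m^2-O(\sqrt\delta).$$

Now scale $M_p\to xM_p$ and $E_{J,p}\to y(x)E_{J,p}$, where
$$y(x)=\frac1J\int_0^xe^{-b/\sqrt u}\,du,\qquad J=\int_0^1e^{-b/\sqrt u}\,du .$$
By Sec. IV A we may take $m^4=e^{-b/\sqrt x}$. Equation (S6) and the inequality of arithmetic and geometric means give
$$\frac{dF}{dx}\ge4\sqrt{ME_J\,\frac{dy}{dx}}\;\sum_{p\in S}\sqrt{X_pY_p}\ \ge\ 8|S|\sqrt{\frac{ME_J}{J}}\;e^{-b/\sqrt x}-O(\sqrt\delta),$$
uniformly on $x_0\le x\le1$ for any $x_0>0$.

Integrate over this interval and let $\delta\to0$. In that limit $F(x_0)\ge0$, because $W_S$ is unitary. Letting $x_0\to0$ gives $F\ge8\sqrt{ME_JJ}\,|S|=\alpha_c|S|$. Finally, $J=2\int_1^\infty e^{-bu}u^{-3}du\ge2e^{-b}/(b+3)$, because $u\le e^{u-1}$. This proves Eq. (8).

### C. Static potential

By (S6) it suffices to treat uniform parameters. Fix any $\tau>0$, and group the interior time points into windows of $\ell=\tau/\delta$ points. We introduce an integer height for each island and window, and then apply Sec. III.

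*Integer heights.* For each island and window, separate from the weight the factor
$$w(\phi)=\exp\Big(-\frac M{4\delta}\sum(\Delta\phi)^2+\delta E_J\sum\cos\phi\Big).$$
It contains the Josephson term and half of the kinetic term inside the window. It is a function on the group $\mathbb R^\ell/2\pi\mathbb Z(1,\dots,1)$. Expanding in $E_J$ shows that its Fourier transform $\hat w(k)$, defined for $\sum_jk_j\in\mathbb Z$, is non-negative.

The kernel $w(s+d)w(s-d)$ is PSD. Up to a fixed constant, its integral against $e^{i(k+l)\cdot s}e^{i(k-l)\cdot d}$ is $\hat w(k)\hat w(l)$. Cauchy–Schwarz gives
$$\hat w(k)^2\hat w(l)^2\le\hat w(0)^2\,\hat w(k+l)\,\hat w(k-l), \tag{S7}$$
an analogue of the Regev–Stephens-Davidowitz inequality [19].

Write the window average as $\bar\phi=u\cdot\phi$, and put $f_n=\hat w(nu)/\hat w(0)$. Keep only the first order in $E_J$ in $\hat w(u)$, and bound $\cos\phi$ by one in $\hat w(0)$. The Gaussian variance of $\phi_j-\bar\phi$ is at most $2\tau/M$, so
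$$f_1\ge\tfrac12E_J\tau\,e^{-\tau/M-E_J\tau}=:3q .$$
Equation (S7) gives $f_{n+1}f_{n-1}\ge f_n^2f_1^2$, and hence $f_n\ge(3q)^{n^2}$.

Let $w_*=\sum_{n\in\mathbb Z}q^{n^2}e^{in\bar\phi}$. For real coefficients $c_i$ and $C(k)=\sum_ic_ie^{ik\cdot s_i}$,
$$\sum_{i,j}c_ic_j\,w_*(s_i+s_j)\,w(s_i-s_j)=\sum_nq^{n^2}\int\hat w(k)\,C(k+nu)\,\overline{C(k-nu)}\,dk .$$
By (S7) with $l=nu$ and Cauchy–Schwarz, the $n$th integral is at most $1/f_n$ times the $n=0$ integral in modulus. Since $\sum_{n\ne0}3^{-n^2}<1$, the total is non-negative.

Lemma 2 therefore allows us to replace every $w$ by $w_*$. Poisson summation gives
$$w_*\propto\sum_{h\in\mathbb Z}e^{-\gamma(\bar\phi-2\pi h)^2},\qquad\gamma=\frac1{4\ln(1/q)} .$$
The product $w_*w_*'$ is PSD, as the successive replacements require. This is because $h+h'$ and $h-h'$ range independently once their common parity is fixed.

*Ising coupling.* The weight is now $e^{-\mathcal S}$, where $\mathcal S$ is a non-negative quadratic form in $(\phi,h,a)$. Define $E=\nabla h+a$ in each window. Then $2\pi E_e$ is the sum of $(\nabla\bar\phi+2\pi a)_e$ and at most two terms $\pm(2\pi h_p-\bar\phi_p)$. Summing over the column links and windows,
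$$4\pi^2\sum E_e^2\le3\sum(\nabla\bar\phi+2\pi a)_e^2+6\sum(\bar\phi_p-2\pi h_p)^2\le\frac{6\,\mathcal S}{\min(E_L\tau,\gamma)} .$$
With $c=\frac{\pi^2}3\min(E_L\tau,\gamma)$, we can thus write $\mathcal S=\mathcal S_1+c\sum E_e^2$, where the quadratic form $\mathcal S_1$ satisfies $\mathcal S_1\ge\mathcal S/2$.

Take $e^{-\mathcal S_1}$ as the reference weight and $(h+h')\bmod2$ as the record. By the parallelogram law, the sum and difference fields are independent and identically distributed given the record. So (S1)–(S3) hold. The case $n=0$ of Lemma 3 replaces each $e^{-cE_e^2}$ by $1+\kappa B$, with $N=1$ and $\kappa=e^{-\pi^2/4c}$. Lemma 4 applies with $\nu=1$.

It remains to bound $F(0)$ and $m$. Integrating out $\phi$ leaves a Gaussian weight on the integer vectors $h$. Let $\Sigma$ be its covariance when $h$ is treated as real. The source shifts this Gaussian and multiplies it by a constant at most one. By Poisson summation a shift cannot increase the sum, so $F(0)\ge0$.

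Poisson summation also gives, after pairing $n$ with $-n$,
$$\langle e^{ik\cdot h}\rangle_0=\frac{\sum_ne^{-\frac12(k+2\pi n)^{\mathsf T}\Sigma(k+2\pi n)}}{\sum_ne^{-2\pi^2n^{\mathsf T}\Sigma n}}\ge e^{-\frac12k^{\mathsf T}\Sigma k}.$$
Under $e^{-\mathcal S}$ with real $h$, the variance of $2\pi h_p$ is at most $2\sqrt2\,b+1/(2\gamma)$, since the remaining mass is at least $M/2$. Passing to $\mathcal S_1$ at most doubles it. Equation (S5) now proves Eq. (9), with
$$\sigma_c=\tau^{-1}\ln\!\big(1+e^{-\pi^2/4c}\big)\,e^{-\sqrt2\,b-1/(4\gamma)}>0 .$$

## V. The Euclidean Wilson action

Regard each plaquette as a dual edge of unit length joining the two adjacent cubes, with the exterior of the box as a single vertex. Expand each factor $e^{\beta\cos\theta}$ in points on that edge, each carrying a sign $\pm1$ and the weight $(\beta/2)\,dt$. Such expansions are familiar from the planar XY model [20].

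Let $E$ be the sum of the signs on each edge. Integration over the link angles imposes $\partial E=\partial S$ with the loop, and $\partial E'=0$ without it. These conditions are equivalent to $\partial s=\partial d=\partial S$. Given the merged set of points, $\epsilon$ and $\tilde\epsilon$ are therefore independent and identically distributed, as in Sec. I, and
$$\beta\,\frac{d}{d\beta}\ln\langle W_S\rangle=\mathbb E\sum_i\epsilon_i\tilde\epsilon_i .$$

Through each plaquette of $S$, draw the perpendicular dual line across the box. These lines share no edges. Both $E-\mathbf 1_S$ and $E'$ are gradients of integer heights that vanish outside the box. Each line thus carries an odd number of points of the first copy and an even number of the second. Lemma 1 and (S1) bound the derivative below by $m^2|S|$.

To bound $m$, note that inserting $P(t)$ shifts $\theta$ by $\pi$ along the part of the line before $t$. Let $\eta$ be the electrical current of strength $\pi$ from the point $t$ to the exterior, with unit resistance per unit length. The shift differs from $\eta$ by a source-free flow. Such a flow is the curl of a real link field, and a translation of the link angles removes it. Jensen's inequality and the symmetry $\theta\to-\theta$ give
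$$\langle P(t)\rangle_0=\Big\langle\exp\Big(\beta\!\int[\cos(\theta+\eta)-\cos\theta]\Big)\Big\rangle_0\ge e^{-\frac\beta2\int\eta^2}=e^{-\pi^2\beta\mathcal R/2},$$
where the integrals run over all dual edges and $\mathcal R$ is the resistance from $t$ to the exterior.

By Rayleigh monotonicity, $\mathcal R$ is at most the resistance to infinity in $\mathbb Z^3$. The Green function of $\mathbb Z^3$ is $G_0=0.25273\ldots$ at the origin [21], and $G_0-\frac16$ at a neighbour. For a point at fraction $x$ along an edge,
$$\mathcal R\le[x^2+(1-x)^2]\,G_0+2x(1-x)\big(G_0-\tfrac16\big)+x(1-x)\le G_0+\tfrac16 .$$
Since $\pi^2(G_0+\frac16)<4.14$, we may take $m^2=e^{-4.14\beta}$. Integrating from $\beta$ to infinity and using $\langle W_S\rangle\le1$ proves Eq. (10). ∎
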